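\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Minimal holographic screens and a bounce without symmetry in $\kappa$-Minkowski space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $\kappa$-deformed entropic force to sources of arbitrary shape, for a class of force laws containing all orders of the deformation parameter. We prove a sharp inequality between the gravitational energy of a mass distribution and the mean radius of any convex screen around it. This gives the universe a minimal size, fixed by its mass and energy, without assuming homogeneity or isotropy. We then show that every global solution of non-negative energy bounces exactly once, and we prove global existence for two matter models. These results are non-relativistic. For the $\kappa$-deformed Friedmann equations we obtain a geodesically complete bounce in open as well as flat and closed universes. Within the class considered, collapse is excluded if and only if the force changes sign at large acceleration, as the law of Rajagopal and Wu does.
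\end{abstract}

\maketitle

\section{Introduction}

General relativity predicts a singularity at the beginning of the universe, which a quantum theory of gravity is expected to remove. Many candidate theories introduce a minimal length, and in loop quantum cosmology the big bang then becomes a bounce \cite{lqc}. A bounce in a homogeneous and isotropic model is only a first step, however. Departures from symmetry grow during contraction, in relativistic \cite{bkl} as well as Newtonian \cite{lms} gravity.

Non-commutative (NC) space-times build a length scale into the algebra of coordinates \cite{dfr}. For $\kappa$-Minkowski space-time \cite{kpa} this algebra is
\begin{equation}\label{lie}
[\hat x_i,\hat x_j]=0,\qquad [\hat x_0,\hat x_i]=i\alpha\hat x_i,\qquad \alpha=1/\kappa>0 .
\end{equation}
The coordinates can be realised on an ordinary phase space in many ways, which correspond to different operator orderings \cite{ms,mks}. Such realisations have been used to deform Newton's law \cite{hk,hr}.

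Bouncing solutions have been reported in Snyder space-time \cite{snyder}, in Moyal space-time \cite{moyal} and in $\kappa$-deformed Newtonian cosmology \cite{hsp}. They also arise when gravity is treated as an entropic force \cite{verlinde,cco}. Jusufi and Sheykhi used a zero-point length \cite{js}. \"Okc\"u and Aydiner used an exponentially corrected entropy and found a bounce for curvature $k=\pm1$ but not for $k=0$ \cite{oa}. More recently, the Friedmann equation of loop quantum cosmology was recovered from a horizon entropy with a minimal area \cite{dps}. All these bounces are homogeneous. Inhomogeneous bounces have been studied in other quantum-inspired theories, for example for spherically symmetric dust \cite{gingrich}.

The work closest to ours is that of Rajagopal and Wu \cite{rw}. From the $\kappa$-deformed Unruh temperature \cite{vr} they obtained the force on a test mass $m_0$,
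\begin{equation}\label{rwforce}
F=-m_0\,g\Big(1-\frac{\alpha g}{4\pi}\Big),\qquad g=\frac{GM}{r^2},
\end{equation}
to first order in $\alpha$. They reported a bounce for $k=0$ and $k=1$, and none for $k=-1$. Two questions are left open. The correction is of order one at the bounce, so higher orders in $\alpha$ matter. Moreover the force is non-linear in $M$, so it does not preserve the homogeneity that was assumed.

In this work we address both questions. We allow any monotone continuation of the bracket in Eq.(\ref{rwforce}), and we extend the force to non-spherical sources by Milgrom's quasi-linear construction \cite{milgrom}. Our main result is a sharp lower bound on the size of an arbitrary mass distribution of given energy. Its proof adapts the level-set method of Talenti \cite{talenti} and the parallel-surface method used for capacities \cite{ps}. Combined with a virial identity, it yields a bounce without any symmetry or smallness assumption. The quasi-linear theory has been studied mathematically in the context of galactic dynamics \cite{frenkler}, but to our knowledge the inequality and the bounce are new.

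The plan is as follows. In Sec. II we set up the force law and derive the inequality. Sec. III deals with the dynamics: the Friedmann equations in Subsec. A, the bounce without symmetry in Subsec. B, and global existence in Subsec. C. Sec. IV summarises the results and their limits. We set $\hbar=c=k_B=1$.

\section{$\kappa$-deformed entropic force and minimal holographic screen}

In this section we first write the force to all orders in $\alpha$ and for a general source. We then bound the associated energy from below.

A spherical screen of area $A$ around a mass $M$ carries $N=A/G$ degrees of freedom, and equipartition, $M=NT/2$, gives $T=g/2\pi$. A displacement $\Delta x$ of the test mass changes the entropy by $2\pi m_0\Delta x$, so the force $T\Delta S/\Delta x$ has magnitude $m_0g$ \cite{verlinde}. We write the deformed force as
\begin{equation}\label{force}
F=-m_0\,g\,\nu(g),
\end{equation}
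and assume throughout that
\begin{equation}\label{class}
\nu\in C^1[0,\infty),\qquad \nu'\le0,\qquad \nu(0)=1,\qquad \nu'(0)=-\frac{\alpha}{4\pi}.
\end{equation}
Every such law agrees with Eq.(\ref{rwforce}) to first order.

Laws of this type are suggested by the realisation approach. With $[x_0,p_0]=-i$ and $[x_j,p_k]=i\delta_{jk}$, the operators
\begin{equation}
\hat x_i=x_i\,\varphi(\alpha p_0),\qquad
\hat x_0=x_0\,\varphi(\alpha p_0)-\alpha x_kp_k\big(1+\varphi'(\alpha p_0)\big)
\end{equation}
satisfy Eq.(\ref{lie}) for any $\varphi$. As in \cite{hr}, let us replace $p_0$ by an energy scale of the problem, here the energy $T/2=g/4\pi$ of one degree of freedom. If the entropy change is proportional to the NC displacement, then $\nu(g)=\varphi(\alpha g/4\pi)$. The left covariant realisation $\varphi=1-\alpha p_0$ \cite{mks} gives Eq.(\ref{rwforce}) with no higher-order terms, and we call this the linear law. The realisation $\varphi=e^{-\alpha p_0}$ gives the same first-order force but has $\nu>0$ everywhere. This identification of $\nu$ with $\varphi$ is a modelling assumption, and the derivations below do not use it.

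We say that $\nu$ \emph{changes sign} if it takes a negative value, and we then denote its largest zero by $g_0$. For the linear law $g_0=4\pi/\alpha$.

Now consider a density $\rho\ge0$ of total mass $M$, with $\rho\in L^1\cap L^3(\mathbb R^3)$. Its Newtonian acceleration is $\nabla u$, where $u=G\int\rho(y)|x-y|^{-1}d^3y$. The local entropic acceleration $\nu(|\nabla u|)\nabla u$ is in general not a gradient. We replace it by the unique decaying gradient field $-\nabla\Phi$ that has the same flux through every closed screen,
\begin{equation}\label{field}
\nabla^2u=-4\pi G\rho,\qquad \nabla^2\Phi=-\nabla\cdot\big(\nu(|\nabla u|)\nabla u\big).
\end{equation}
This is the construction of \cite{milgrom}, and for a spherical source it returns Eq.(\ref{force}) exactly. The potential energy is
\begin{equation}\label{V}
V[\rho]=\frac{1}{4\pi G}\int h(|\nabla u|)\,d^3x,\qquad h(g)=-\int_0^gy\,\nu(y)\,dy .
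\end{equation}
Indeed, Eq.(\ref{field}) gives $\delta V=(4\pi G)^{-1}\int\nabla\Phi\cdot\nabla\delta u=\int\Phi\,\delta\rho$.

For the rest of this section let $\nu$ change sign. We split $h=h_1+h_2$, where $h_1(g)=h(\min\{g,g_0\})$. Since $\nu(g_0)=0$, differentiation in $g$ shows that
\begin{equation}\label{split}
h_1(g)=-\frac12\int_0^{g_0}\min\{g^2,\gamma^2\}\,|\nu'(\gamma)|\,d\gamma,\qquad
h_2'(g)=g\max\{-\nu(g),0\}.
\end{equation}
Thus $h_2$ is non-negative, non-decreasing and convex, and it vanishes for $g\le g_0$. We bound the two parts separately.

For the attractive part $h_1$, fix a level $\tau>0$. Multiplying the Poisson equation by $\min\{u,\tau\}$ and integrating, we get
\begin{equation}\label{level}
\int_{u<\tau}|\nabla u|^2=4\pi G\int\rho\min\{u,\tau\}\le4\pi GM\tau .
\end{equation}
The Poincar\'e--Faber--Szeg\H{o} inequality \cite{ps} states that $\int|\nabla w|^2\ge4\pi b$ whenever $w$ vanishes at infinity and equals $1$ on a set of volume $4\pi b^3/3$. We apply it to $w=\min\{u/\tau,1\}$. By Eq.(\ref{level}), the set $\{u\ge\tau\}$ then has volume at most $\frac{4\pi}{3}(GM/\tau)^3$. We bound $\min\{|\nabla u|^2,\gamma^2\}$ by $\gamma^2$ on this set and by $|\nabla u|^2$ outside it. The choice $\tau=\sqrt{GM\gamma}$ gives
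\begin{equation}\label{trunc}
\int\min\{|\nabla u|^2,\gamma^2\}\le\frac{4\pi}{3}\gamma^2\Big(\frac{GM}{\tau}\Big)^3+4\pi GM\tau=\frac{16\pi}{3}(GM)^{3/2}\gamma^{1/2}.
\end{equation}
Equality holds for the point-mass field $|\nabla u|=GM/r^2$. Inserting Eq.(\ref{trunc}) in Eq.(\ref{split}), we obtain
\begin{equation}\label{V0}
\frac{1}{4\pi G}\int h_1(|\nabla u|)\ge V_0(M)\equiv-\frac23\sqrt{GM^3}\int_0^{g_0}\sqrt\gamma\,|\nu'(\gamma)|\,d\gamma .
\end{equation}

For the repulsive part $h_2$, let $\mathcal C$ be a compact convex region containing a mass of at least $m$. Its \emph{mean radius} $R$ is half the distance between two parallel supporting planes, averaged over their direction. For a ball this is the usual radius. Let $\mathcal S_s$ be the screen formed by the points at distance $s>0$ from $\mathcal C$. Steiner's formula and Minkowski's inequality $A_0\le4\pi R^2$, where $A_0$ is the surface area of $\mathcal C$, bound the area of this screen \cite{schneider}:
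\begin{equation}
A_s=A_0+8\pi Rs+4\pi s^2\le4\pi(R+s)^2 .
\end{equation}
Gauss's law gives $\oint_{\mathcal S_s}|\nabla u|\ge4\pi Gm$. Because $h_2$ is convex with $h_2(0)=0$, the quantity $A\,h_2(4\pi Gm/A)$ is non-increasing in $A$. Jensen's inequality therefore yields
\begin{equation}
\oint_{\mathcal S_s}h_2(|\nabla u|)\ge A_s\,h_2\Big(\frac{4\pi Gm}{A_s}\Big)\ge4\pi(R+s)^2\,h_2\Big(\frac{Gm}{(R+s)^2}\Big).
\end{equation}
We integrate over $s$, drop the non-negative contribution from inside $\mathcal C$, and add Eq.(\ref{V0}). This proves the following.

\emph{If $\nu$ changes sign, then for every distribution of mass $M$ and every convex region of mean radius $R$ containing a mass of at least $m$,}
\begin{equation}\label{main}
V[\rho]\ge V_0(M)+B(m,R),\qquad B(m,R)=\frac1G\int_R^\infty h_2\Big(\frac{Gm}{r^2}\Big)r^2dr .
\end{equation}
The barrier $B$ vanishes for $R\ge\sqrt{Gm/g_0}$ and is strictly decreasing in $R$ below this value. It diverges as $R\to0$, because Eq.(\ref{split}) makes $h_2$ grow at least like $g^2$.

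The inequality is sharp for $m=M$ and every $R\le R_*\equiv\sqrt{GM/g_0}$. To see this, take $\rho=g_0/(2\pi Gr)$ for $r<R$ and put the remaining mass $M-g_0R^2/G$ on the sphere $r=R$. Then $|\nabla u|=g_0$ inside and $|\nabla u|=GM/r^2$ outside. Hence $\min\{|\nabla u|,g_0\}$ is the same as for a point mass, and Eq.(\ref{V0}) is an equality. The $h_2$ term equals $B(M,R)$. Smooth spherical densities supported in the ball approach this energy by dominated convergence.

For the linear law we have $h_2=(g-g_0)^2(2g+g_0)/6g_0$ for $g\ge g_0$. Performing the integrals, with $z=R/R_*\le1$, we find
\begin{equation}\label{linear}
R_*=\sqrt{\frac{\alpha GM}{4\pi}},\qquad V_0=-\frac{4GM^2}{9R_*},\qquad
V_0+B(M,R)=\frac{GM^2}{R_*}\,\frac{2-9z^2-z^6}{18z^3}.
\end{equation}

\section{$\kappa$-modified Friedmann equations and bouncing scenario}

We now turn to the dynamics. We begin with the homogeneous model of \cite{rw}, which we analyse without expanding in $\alpha$, and then remove the symmetry.

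\subsection{Evolution of the scale factor for any spatial curvature}

Consider a Friedmann universe filled with finitely many separately conserved fluids, with $\rho_i>0$, $p_i=\omega_i\rho_i$ and $\omega_i>-1/3$. Following \cite{cco,rw}, we take a comoving screen of radius $r=a(t)r_0$ and use the Komar mass as the source. Then
\begin{equation}
g(a)=\frac{4\pi G}{3}\,r_0a\sum_i(1+3\omega_i)\rho_i,\qquad \rho_i\propto a^{-3(1+\omega_i)} .
\end{equation}
This function decreases from $\infty$ to $0$. It is integrable at $a=\infty$ but not at $a=0$. Eq.(\ref{force}) and its first integral read
\begin{equation}\label{fried}
r_0\ddot a=-g\,\nu(g),\qquad \dot a^2+k=W(a)\equiv\frac{2}{r_0}\int_a^\infty g(a')\,\nu(g(a'))\,da' ,
\end{equation}
where the constant is fixed by the standard Friedmann equation at large $a$. For one fluid and the linear law this becomes
\begin{equation}\label{friedlin}
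H^2+\frac{k}{a^2}=\frac{8\pi G}{3}\rho\bigg[1-\frac{\alpha G}{9}\frac{(1+3\omega)^2}{1+2\omega}\,\rho\,ar_0\bigg].
\end{equation}
The same equation appears in \cite{rw}, where $ar_0$ is afterwards replaced by the radius of the apparent horizon. We do not make that replacement, since this radius is infinite at a flat bounce.

If $\nu\ge0$ everywhere, then $\ddot a\le0$. Every expanding solution then reaches $a=0$ at a finite time in the past.

If $\nu$ changes sign, define $a_*$ by $g(a_*)=g_0$. On $(0,a_*)$ the function $W$ increases strictly. It starts from $-\infty$, because $\nu(g(a))$ stays below a negative constant as $a\to0$. On $[a_*,\infty)$ it is positive and non-increasing, and it tends to zero. For every $k<W(a_*)$ there is thus a unique $a_b<a_*$ with $W(a_b)=k$, and $\ddot a>0$ at $a_b$.

For $k=0$ and $k=-1$ we have $W>k$ on the whole of $(a_b,\infty)$. Every solution therefore contracts from $a=\infty$ to $a_b$ and expands again. For $k=1$, non-static solutions exist exactly when $W(a_*)>1$. There is then a second root $a_+>a_*$. It is simple, since $\nu(g(a_+))=0$ would force $W(a_+)=W(a_*)$. The solution is periodic between $a_b$ and $a_+$.

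In all these cases $a\ge a_b$ and $\dot a^2\le W(a_*)-k$, so the solution exists for all $t$. The curvature components $W/a^2$ and $\ddot a/a$ are bounded. Along a causal geodesic with comoving momentum $P$, the affine parameter grows at the rate $a/\sqrt{P^2+\epsilon a^2}$, with $\epsilon=0$ or $1$. This rate is bounded below by a positive constant. We have thus shown the following.

\emph{If $\nu$ changes sign, every non-static solution of Eq.(\ref{fried}) bounces, has bounded curvature and is causally geodesically complete, for $k=-1,0,1$. Otherwise every expanding solution begins at a singularity.}

The open case was excluded in \cite{rw} after taking the square root of the bounce condition. For $k=-1$ both sides of that condition are negative, and it does have a solution. We also note that Eq.(\ref{friedlin}), continued to negative Komar mass as in \cite{rw}, has a flat bounce for $-1/2<\omega<-1/3$. It has none for $\omega<-1/2$, where the bracket exceeds one.

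\subsection{Bouncing scenario without symmetry}

Eq.(\ref{fried}) describes a single screen. Since $\nu$ is not constant, $\ddot a/a$ depends on $r_0$, and nested screens cannot share one scale factor. The same difficulty is familiar from modified Newtonian cosmology \cite{felten}. The bounce must therefore be established for inhomogeneous matter.

We consider a non-relativistic universe of finite mass $M$, governed by Eq.(\ref{field}) and
\begin{equation}\label{fluid}
\partial_t\rho+\nabla\cdot(\rho\bm v)=0,\qquad
\partial_t(\rho\bm v)+\nabla\cdot(\rho\,\bm v\otimes\bm v+\Pi)=-\rho\nabla\Phi .
\end{equation}
Here $\Pi$ is the stress tensor, and we denote the internal energy density by $e\ge0$. We assume $\mathrm{tr}\,\Pi\ge e$. This holds for dust ($\Pi=e=0$), for collisionless matter ($\mathrm{tr}\,\Pi=2e$), and for a gas of adiabatic index at least $4/3$. We work in the centre-of-mass frame, with solutions that are regular and decay fast enough for the integrations by parts below. The conserved energy is
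\begin{equation}
E=K+\int e+V,\qquad K=\frac12\int\rho v^2 .
\end{equation}
The cases $E>0$, $E=0$ and $E<0$ are the analogues of open, flat and closed universes.

Let $\nu$ change sign. Since $V\le E$, Eq.(\ref{main}) gives $B(m,R)\le E-V_0(M)$ at all times. We denote by $R_b(m)$ the smallest $R$ obeying this inequality. It is positive because $B$ diverges as $R\to0$.

\emph{At every time and for every sign of $E$, each convex region containing a mass $m$ has mean radius}
\begin{equation}\label{size}
R\ge R_b(m)>0,
\end{equation}
\emph{where $R_b(m)$ depends only on $m$, $M$, $E$ and the force law.}

In particular, no finite mass can collapse to a point. Only $V\le E$ was used, so the bound also holds in the presence of dissipation. For $m=M$ it is optimal. Given $E>V_0$ and $R>R_b(M)$, the densities of Sec. II fit into a ball of radius $R$ with $V<E$, and the difference can be supplied as kinetic energy.

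For the linear law and $E=0$, Eq.(\ref{linear}) gives $z^6+9z^2=2$, so that
\begin{equation}\label{number}
R_b(M)^2=\Big[(\sqrt{28}+1)^{1/3}-(\sqrt{28}-1)^{1/3}\Big]\frac{\alpha GM}{4\pi},\qquad R_b(M)\simeq0.470\,R_* .
\end{equation}
For comparison, the flat dust solution of Eq.(\ref{friedlin}) bounces at $ar_0=R_*/\sqrt3\simeq0.577\,R_*$. No inhomogeneity, shear or rotation can therefore bring the mean radius more than $19\%$ below the Friedmann value.

To show that contraction turns into expansion, we follow the moment of inertia $I=\int\rho\,|x|^2$, which plays the role of $a^2$. The ball of radius $\sqrt{2I/M}$ about the origin contains at least half of the mass. Eq.(\ref{size}) then gives
\begin{equation}\label{Imin}
I\ge\tfrac12M\,R_b(M/2)^2 .
\end{equation}
From Eq.(\ref{fluid}) we have the Lagrange--Jacobi identity
\begin{equation}\label{LJ}
\tfrac12\ddot I=2K+\int\mathrm{tr}\,\Pi-\int\rho\,x\cdot\nabla\Phi .
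\end{equation}
We evaluate the last term by scaling (compare the virial relations in \cite{milgrom}). For $\rho_\lambda(x)=\lambda^{-3}\rho(x/\lambda)$, Eq.(\ref{V}) gives $V[\rho_\lambda]=(4\pi G)^{-1}\lambda^3\int h(|\nabla u|/\lambda^2)$. On the other hand $\delta V=\int\Phi\,\delta\rho$, so the derivative at $\lambda=1$ equals $\int\rho\,x\cdot\nabla\Phi$. Hence
\begin{equation}\label{Q}
-\int\rho\,x\cdot\nabla\Phi=V+Q,\qquad Q=\frac{1}{4\pi G}\int q(|\nabla u|),\qquad
q(g)=2gh'-4h=2\int_0^gy^2|\nu'(y)|\,dy .
\end{equation}
By Eq.(\ref{class}), $q$ is non-decreasing and is positive for $g>0$. Using $\mathrm{tr}\,\Pi\ge e$ and $K\ge0$, we obtain
\begin{equation}\label{convex}
\tfrac12\ddot I\ge E+Q .
\end{equation}

To include the case $E=0$ we need a lower bound on $Q$. Take any $L\ge\sqrt{2I/M}$, and let $D$ be the shell $L<|x|<2L$, of volume $28\pi L^3/3$. Gauss's law gives $\int_D|\nabla u|\ge2\pi GML$. The part of $D$ where $|\nabla u|\le\gamma_L\equiv3GM/28L^2$ contributes at most $\pi GML$. The remaining part $D'$ thus contributes at least $\pi GML$.

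Write the volume of $D'$ as $4\pi b^3/3$. Among sets of this volume, $\int|x-y|^{-2}d^3x$ is largest for the ball centred at $y$, where it equals $4\pi b$. Since $|\nabla u(x)|\le G\int\rho(y)|x-y|^{-2}d^3y$, we get $\int_{D'}|\nabla u|\le4\pi GMb$. It follows that $b\ge L/4$, and so
\begin{equation}\label{Qbound}
Q\ge\frac{L^3}{192\,G}\,q(\gamma_L)>0 .
\end{equation}

Now let $E\ge0$ and let the solution exist for all times. By Eqs.(\ref{convex}) and (\ref{Qbound}), $I$ is strictly convex. If $I$ were bounded on a half-line, one value of $L$ would serve on the whole half-line. Then $\ddot I$ would exceed a positive constant there, which contradicts boundedness. A convex function that is unbounded above on both half-lines tends to infinity at both ends.

\emph{Every global solution with $E\ge0$ bounces exactly once. The moment of inertia decreases from infinity to a single minimum, which obeys Eq.(\ref{Imin}), and then increases to infinity.}

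For $E<0$ the bounds (\ref{size}) and (\ref{Imin}) still hold, but the motion need not consist of a single bounce.

\subsection{Global solutions through the bounce}

A classical solution of Eq.(\ref{fluid}) may end in a caustic or a shock, which Eq.(\ref{size}) does not forbid. We therefore give two matter models, neither with any overall symmetry, in which all solutions are global when $\nu$ changes sign.

The first consists of any number of cold clouds, which may pass through each other. Each has its own mass $m_i$, centre $X_i(t)$ and scale factor $a_i(t)>0$. Let $\chi\ge0$ be a smooth spherical profile of unit mass, supported in the unit ball, and put $\sigma=\int|y|^2\chi$. Restricting the dust action to the motions $x=X_i+a_iy$, we get
\begin{equation}
\rho=\sum_i\frac{m_i}{a_i^3}\,\chi\Big(\frac{x-X_i}{a_i}\Big),\qquad
\mathcal L=K-V[\rho],\qquad K=\sum_i\frac{m_i}{2}\big(\dot X_i^2+\sigma\dot a_i^2\big).
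\end{equation}
The map $\xi\mapsto h(|\xi|)$ is $C^2$ on $\mathbb R^3$. Also $\nabla u$ and its derivatives in $(X_i,a_i)$ are bounded and $O(|x|^{-2})$, locally uniformly in these parameters. Hence $V$ is a $C^2$ function of $(X_i,a_i)$, and the equations of motion have unique local solutions that conserve $E=K+V$.

Cloud $i$ lies in a ball of radius $a_i$, so Eq.(\ref{main}) gives $a_i\ge R_b(m_i)$. It also gives $K\le E-V_0(M)$, so all velocities are bounded. The solution cannot leave a compact subset of phase space in finite time, and it is therefore global. Its density obeys
\begin{equation}
\rho(x,t)\le(\max\chi)\sum_i\frac{m_i}{R_b(m_i)^3}\qquad\text{for all $x$ and $t$}.
\end{equation}
Here $I=\sum_im_i(X_i^2+\sigma a_i^2)$, and scaling all $X_i$ and $a_i$ by $\lambda$ produces exactly $\rho_\lambda$. Eqs.(\ref{LJ}) and (\ref{Q}) thus hold with $\Pi=0$, and every solution with $E\ge0$ bounces exactly once.

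The sign change is also necessary in this model. If $\nu\ge0$, a single cloud centred at the origin obeys $\sigma m_1\ddot a_1=-a_1^{-1}\int\rho\,|x|\,g\nu(g)\le0$, with $g=|\nabla u|$. Once it contracts, it reaches $a_1=0$ in finite time.

The second model places no restriction on the shape of the matter. It is a Schr\"odinger field of particle mass $\mu$,
\begin{equation}
i\partial_t\psi=-\frac{1}{2\mu}\nabla^2\psi+\mu\Phi\psi,\qquad \rho=\mu|\psi|^2,\qquad K=\frac{1}{2\mu}\int|\nabla\psi|^2 .
\end{equation}
We assume in addition that $|\nu|+g|\nu'|$ grows at most polynomially, as it does for the linear law. On bounded subsets of the Sobolev space $H^1$, each of the following then depends on $\psi$ in a Lipschitz manner:
\begin{enumerate}
\item $\rho\in L^1\cap L^3$, by the embedding $H^1\subset L^2\cap L^6$;
\item $\nabla u\in L^p$ for every $3/2<p<\infty$, by the Hardy--Littlewood--Sobolev inequality \cite{stein};
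\item $\nu(|\nabla u|)\nabla u\in L^2\cap L^4$, by H\"older's inequality and the growth assumption;
\item $\nabla\Phi\in L^2\cap L^4$, since the projection onto gradients is bounded on $L^p$ for $1<p<\infty$ \cite{stein}, and hence $\Phi\in L^\infty$ by Sobolev's inequalities;
\item $\Phi\psi\in H^1$, since $\|\psi\nabla\Phi\|_2\le\|\psi\|_6\|\nabla\Phi\|_3$.
\end{enumerate}
The contraction principle gives a unique local solution in $H^1$, for a time that depends only on the initial $H^1$ norm.

The current $\bm j=\mathrm{Im}(\bar\psi\nabla\psi)$ lies in $L^1\cap L^{3/2}$ and obeys $\partial_t\rho=-\nabla\cdot\bm j$. As $\nabla\Phi\in L^3$, we have $\dot K=-\int\bm j\cdot\nabla\Phi=-\dot V$. Mass and energy are thus conserved. Eq.(\ref{main}) gives $K\le E-V_0(M)$, so the $H^1$ norm stays bounded and the solution is global.

If $I$ is finite initially, it remains finite, and Eq.(\ref{LJ}) holds with $\Pi=0$ by the usual cut-off argument \cite{cazenave}. All conclusions of Subsec. B therefore apply. The minimal size does not depend on $\mu$, so it is not an effect of quantum pressure and survives the classical limit $\mu\to\infty$.

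\section{Conclusion}

We have shown that the bounce produced by the $\kappa$-deformed entropic force does not rely on homogeneity or isotropy. The sharp inequality (\ref{main}) gives every mass distribution a minimal mean radius determined by its mass and energy. For the force law of \cite{rw} at zero energy, this radius is about $0.470\sqrt{\alpha GM/4\pi}$. Every global solution of non-negative energy passes through exactly one bounce. All finite-energy solutions are global for interpenetrating cold clouds and for a Schr\"odinger field.

In the homogeneous model we have extended the bounce of \cite{rw} to open universes and to mixtures of fluids. We have also shown that these space-times are causally geodesically complete and have bounded curvature.

The results hold to all orders in $\alpha$ for the monotone laws (\ref{class}), and within this class the sign change of $\nu$ is necessary and sufficient to exclude collapse. First-order information cannot decide whether it occurs. Under the identification made in Sec. II, the left covariant realisation gives a bounce and the exponential one does not. Selecting between them requires input beyond the entropic argument.

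The results without symmetry are non-relativistic, like the force law from which they start, and in them pressure does not act as a source of gravity. They exclude the collapse of a finite mass to a point, but not the formation of sheets or caustics in continuous dust. Whether an analogue of Eq.(\ref{main}) holds in a covariant theory of $\kappa$-deformed gravity remains open.

\end{document}
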